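# Leaves of Jack binomial coefficients: a formula for every skew shape, and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naqvi and Sahi factored the Jack binomial coefficient $b^\lambda_\mu$ into an explicit stem and a leaf, and computed the leaf when $\lambda/\mu$ has at most two rows. We give a division-free combinatorial formula for the leaf of every skew shape. We then prove Sahi's positivity conjecture, in a stronger form for leaves, when $\lambda/\mu$ has at most three rows or columns. We also prove it for all $\lambda$ when $\mu$ is a rectangle, a hook, or has two rows or two columns.

## 1. Introduction

Let $P_\lambda$ be the monic Jack polynomial, $r=1/\alpha$, and $\mathbb N=\{0,1,2,\dots\}$. The binomial coefficients are defined by
$$\frac{P_\lambda(1+z)}{P_\lambda(1)}=\sum_\mu b^\lambda_\mu\,\frac{P_\mu(z)}{P_\mu(1)}.$$
A box $s\in\lambda$ has hooks $c_\lambda(s)=\mathrm{arm}+r\,\mathrm{leg}+r$ and $c'_\lambda(s)=\mathrm{arm}+r\,\mathrm{leg}+1$. Their products over $\lambda$ are $c_\lambda$ and $c'_\lambda$.

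Fix $\mu\subsetneq\lambda$ and put $S=\lambda/\mu$. A row or column is *active* if it meets $S$. A box of $\mu$ lies in $R$, $C$, $J$ or $N$ according as only its row, only its column, both, or neither is active. The *leaf* $L^\lambda_\mu$ of [NS] is determined by
$$B^\lambda_\mu:=c_\mu c'_\mu b^\lambda_\mu=L^\lambda_\mu\,\Pi_R\Pi_C\Pi_N,\tag{1}$$
where
$$\Pi_R=\prod_{s\in R}c'_\lambda(s)c_\mu(s),\qquad \Pi_C=\prod_{s\in C}c_\lambda(s)c'_\mu(s),\qquad \Pi_N=\prod_{s\in N}c_\mu(s)c'_\mu(s).$$
Deleting all inactive rows and columns gives the *reduced pair* $(\hat\lambda,\nu)$. The boxes of $\nu$ are those of $J$.

### Previous results

Naqvi and Sahi [NS] proved that the leaf depends only on $S$, and gave a division-free formula for it when $S$ has at most two rows.

For general shapes there are formulas for binomial coefficients and related polynomials in terms of tableaux [OO], chains [S], lattice paths [GG] and signed multiline queues [BW]. To extract the leaf from these, one must in general still divide by hooks. It is known that $B^\lambda_\mu\in\mathbb Z[r]$ (see [K], [BW]). This gives integrality of the leaf for connected $S$, but does not cover arbitrary gaps between components.

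Sahi's positivity conjecture ([S]; see also [NS], [CS]) says, in the normalization (1), that $B^\lambda_\mu\in\mathbb N[r]$. Up to transposition, the cases I know to have been established are these:

- $S$ is a single box [CS].
- $\mu$ has one row ([KS], strengthened in [AF]).
- $S$ is a translate of a Young diagram, or $\lambda$ is a rectangle, or $\mu_i=\lambda_i$ for all $i<\ell(\mu)$ [BG].

### New results

The *components* of $S$ are its maximal edge-connected subsets. An active row is *initial* if it has a skew box in the leftmost column of its component. Let $\rho$ be the number of active rows that are not initial.

The *sites* of an active column $t$ are the rows $j$ with $(j,t)\in S\cup J$. Its *tokens* are the rows $k$ with $(k,t)\in J$. Order the tokens by decreasing $\mu_k$, breaking ties by decreasing $k$.

A *play* starts by placing the tokens of the first active column on distinct sites of that column. Tokens $k<k'$ that are initial rows of the same component must start on sites $j<j'$, respectively. Then two phases take place for each active column $t$, from left to right.

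- **Drop phase.** Let $H$ be the set of sites vacant at the start of the phase. For each site $j\notin H$, in increasing order, either do nothing, with weight $c'_\lambda(j,t)$, or exchange the contents of $j$ and some $l\in H$ with $l>j$, with weight $-r$.
- **Jump phase.** If $t$ is the rightmost column of a component, the *movers* are all tokens of $t$. Otherwise they are the tokens of the next active column. In token order, each mover $k$ either stays, with weight $c_\mu(k,t)$, or jumps to a currently vacant site, with weight $r$. It must end on a site of the next active column. Finally, tokens not belonging to the next active column are removed.

The weight of a play is the product of the weights of its steps.

**Theorem A.** For every skew shape,
$$L^\lambda_\mu=r^\rho\sum_{\text{plays}}\mathrm{weight}.$$
Including $r^\rho$, each term is a product of exactly $2|J|$ factors, each a hook or $\pm r$. In particular $L^\lambda_\mu\in\mathbb Z[r]$ and $\deg L^\lambda_\mu\le 2|J|$.

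**Theorem B.** Suppose that deleting the first row or the first column of $\nu$ leaves a rectangle, possibly empty. Then $L^\lambda_\mu\in\mathbb N[r]$.

**Corollary C.** Both $L^\lambda_\mu$ and $B^\lambda_\mu$ lie in $\mathbb N[r]$ in each of the following cases.

1. The shape $\lambda/\mu$ meets at most three rows, or at most three columns.
2. The partition $\lambda$ is arbitrary, and deleting the first row or the first column of $\mu$ leaves a rectangle. This includes all rectangular, hook, two-row and two-column $\mu$.

Indeed, the last active row and column contain no box of $J$, so in case 1 the diagram $\nu$ has at most two rows or columns. The property in case 2 survives deletion of rows and columns, so it passes to $\nu$. Now apply Theorem B and (1).

The conjecture for arbitrary $\lambda$ and $\mu$ is not proved here.

**Example.** For $\lambda=(7,3,3,1)$ and $\mu=(4,3,1,1)$ there is one token, there are two sites, and $\rho=0$. Writing the phases as matrices, Theorem A gives
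$$\begin{pmatrix}1+2r&r\end{pmatrix}\begin{pmatrix}5+2r&0\\-r&1\end{pmatrix}\begin{pmatrix}2+2r&r\\r&2+2r\end{pmatrix}\begin{pmatrix}6+2r&0\\-r&2\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix}.$$
This equals $60+238r+275r^2+90r^3+9r^4$, as in [NS, Table 1].

The jump phase comes from the Knop–Sahi recursion [KS]. An alternation of signed and unsigned layers also occurs in [BW]. To control the signs we use the cone of cup diagrams familiar from the dual canonical basis for $\mathfrak{sl}_2$ [FK]. Everything needed about that cone is proved below.

## 2. A column recursion

We work in variables $z_1,\dots,z_m$, write $[m]=\{1,\dots,m\}$ and $p_1=\sum z_i$, and use three known facts.

**(F1)** ([L]; [OO, §5].) We have $e^{p_1}P_\mu/c'_\mu=\sum_\lambda b^\lambda_\mu P_\lambda/c'_\lambda$.

**(F2)** ([D], [KS].) The Dunkl operators $D_i=\partial/\partial z_i+r\sum_{j\ne i}(z_i-z_j)^{-1}(1-s_{ij})$ commute and are permuted by $S_m$. They satisfy
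$$[D_i,z_j]=-rs_{ij}\quad(i\neq j),\qquad [D_i,z_i]=1+r\sum_{j\ne i}s_{ij}.$$
The Cherednik operators $Y_i=z_iD_i+r\sum_{j>i}s_{ij}$ commute, and
$$Y_1\cdots Y_mP_\kappa=\prod_j\bigl(\kappa_j+r(m-j)\bigr)P_\kappa.$$

**(F3)** ([KS, §§3–4].) For $\eta\in\mathbb N^m$, let $F_\eta$ be $r^{|\eta|}$ times the integral nonsymmetric Jack polynomial, so $F_0=1$.

- (a) $F_\eta$ is symmetric in $z_i,z_{i+1}$ if $\eta_i=\eta_{i+1}$. If $\eta_m=0$, then $Y_mF_\eta=0$, and setting $z_m=0$ gives $F_{(\eta_1,\dots,\eta_{m-1})}$.
- (b) Let $\eta_n$ be the last nonzero entry. Put $\eta^*=(\eta_n-1,\eta_1,\dots,\eta_{n-1},0,\dots,0)$ and $\Phi_jf=z_jf(z_j,z_1,\dots,\widehat{z_j},\dots,z_m)$. Then
$$F_\eta=\bigl(\eta_n+r+r\,\#\{i<n:\eta_i<\eta_n\}\bigr)\Phi_nF_{\eta^*}+r\sum_{j>n}\Phi_jF_{\eta^*}.$$
- (c) If $(\eta_1,\dots,\eta_n)$ rearranges the positive parts of $\mu$, then $F_{(\eta,0,\dots,0)}(0^n,z)=c_\mu P_\mu(z)$.

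Write $z_I=\prod_{i\in I}z_i$ and $D_I=\prod_{i\in I}D_i$. For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, define a linear functional on power series by
$$\Lambda_\lambda(f)=\begin{cases}\Lambda_{\lambda-1^m}(D_{[m]}f),&\lambda_m>0,\\ \Lambda_{(\lambda_1,\dots,\lambda_{m-1})}(f|_{z_m=0}),&\lambda_m=0.\end{cases}$$
For $m=0$ it is the identity. Note that $\Lambda_\lambda(e^{p_1})=1$.

**Lemma 1.** (i) $B^\lambda_\mu=\Lambda_\lambda(e^{p_1}c_\mu P_\mu)$.

(ii) Let $\lambda_m>0$ and $I=\{j_1<\dots<j_n\}$, and suppose $D_iG=G$ for all $i\notin I$. Then
$$\Lambda_\lambda(z_IG)=\Lambda_{\lambda-1^m}(M_{j_n}\cdots M_{j_1}G),\qquad M_j=c'_\lambda(j,1)-r\sum_{l\notin I,\ l>j}s_{jl}.$$

*Proof.* For $j\in I$ put
$$Y^I_j=z_jD_j+r\sum_{l\in I,\,l>j}s_{jl}=Y_j-r\sum_{l\notin I,\,l>j}s_{jl}.$$
These operators commute, because one permutation conjugates them to $Y_{m-n+1},\dots,Y_m$. If $j=\min I$ and $I'=I\setminus j$, then (F2) gives
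$$z_{I'}D_j=D_jz_{I'}+r\sum_{l\in I'}z_{I'\setminus l}s_{jl}.$$
Hence $z_ID_I=Y_j^Iz_{I'}D_{I'}$, and by induction
$$z_ID_I=\prod_{j\in I}Y^I_j.\tag{2}$$

Taking $I=[m]$, we get $D_{[m]}P_\kappa=\prod_jc'_\kappa(j,1)\,P_{\kappa-1^m}$ if $\kappa_m>0$, and $0$ otherwise. By induction and the stability of Jack polynomials, $\Lambda_\lambda(P_\kappa)=\delta_{\lambda\kappa}c'_\lambda$. So (i) follows from (F1).

The relations in (F2) also give $[D_{[m]},z_j]=D_{[m]\setminus j}$, so $D_{[m]}Y^I_j=(Y^I_j+1)D_{[m]}$. By (2),
$$D_{[m]}z_ID_I=\prod_{j\in I}(Y^I_j+1)\,D_{[m]\setminus I}D_I.$$
The operator $D_I$ is surjective over $\mathbb Q(r)$, since it is surjective in each degree at $r=0$. Cancelling it on the right gives
$$D_{[m]}z_IG=(Y^I_{j_n}+1)\cdots(Y^I_{j_1}+1)G.\tag{3}$$

Setting $z_m=0$ annihilates the image of $Y_m$. For $j<m$ it intertwines $Y_j$ with $Y_j+r$ in $m-1$ variables. Together with $D_{[m]}Y_j=(Y_j+1)D_{[m]}$, this shows inductively that
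$$\Lambda_\kappa\circ Y_j=\bigl(\kappa_j+r(m-j)\bigr)\Lambda_\kappa.$$
Apply $\Lambda_{\lambda-1^m}$ to (3) and treat the factors from left to right. Each $Y_j$ commutes with permutations of the indices greater than $j$. So $Y_j+1$ can be moved to the far left and replaced by $\lambda_j+r(m-j)=c'_\lambda(j,1)$. ∎

A *placement* is an injection $w:[n]\to[m]$. For $\eta\in\mathbb N^n$, let $F_\eta[w]$ be $F_{(\eta,0,\dots,0)}$ evaluated at $z_{w(1)},\dots,z_{w(n)}$ followed by the remaining variables. Put $z_w=\prod_kz_{w(k)}$. Since $Y_m=z_mD_m$, fact (F3a) gives
$$D_i\bigl(e^{p_1}F_\eta[w]\bigr)=e^{p_1}F_\eta[w]\qquad(i\notin\operatorname{im}w).\tag{4}$$

In (F3b), the token carrying the last nonzero entry either stays or jumps to a vacant site, and the result is multiplied by the variable at its new site. Apply (F3b) $n$ times in (F3c). Every token must jump to a variable that has not been set to zero. Thus, for any rearrangement $\eta$ of the $n$ positive parts of $\mu$,
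$$c_\mu P_\mu=r^n\sum_wz_wF_{\eta-1^n}[w].\tag{5}$$

Put $m_t=\lambda'_t$ and $n_t=\mu'_t$. Define a *full play* like a play, with the following changes. Every column $t$ is used, with sites $[m_t]$, tokens $[n_t]$ and movers $[n_{t+1}]$. Every starting placement is allowed.

**Proposition 2.** We have $B^\lambda_\mu=r^{n_1}\sum_{\text{full plays}}\mathrm{weight}$. The total weight from a given starting placement is unchanged by permuting tokens $k$ with equal $\mu_k$.

*Proof.* Let $\eta^t$ list the numbers $\mu_k-t$, for $k\le n_t$, in reverse token order. For a placement $w$ of these tokens, write $F^t_w$ for the corresponding evaluation of $F_{\eta^t}$. Let $\lambda^t$ be $\lambda$ without its first $t-1$ columns. In $m_t$ variables, put
$$u_t(w)=\Lambda_{\lambda^t}(e^{p_1}z_wF^t_w).$$
By Lemma 1(i) and (5), $B^\lambda_\mu=r^{n_1}\sum_wu_1(w)$. By (F3a), $u_1$ has the stated symmetry.

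By (4), Lemma 1(ii) applies to $u_t(w)$. It expresses $u_t(w)$ as the weighted sum, over drop phases $w\to w'$, of $\Lambda_{\lambda^t-1^{m_t}}(e^{p_1}F^t_{w'})$.

Now apply (F3b) $n_{t+1}$ times. This processes the movers in token order and turns $\eta^t$ into $\eta^{t+1}$ followed by zeros. When token $k$ is processed, the smaller entries belong to the shorter rows and to the already processed rows of the same length. There are $n_t-k$ of these. The weight for staying is therefore
$$\mu_k-t+r(n_t-k+1)=c_\mu(k,t).$$

Finally, the functional sets $z_j=0$ for $j>m_{t+1}$. This kills the terms with a mover outside $[m_{t+1}]$. By (F3a), each remaining term is a value of $u_{t+1}$. Since $u_t=1$ when no tokens remain, iteration proves the proposition. ∎

## 3. Proof of Theorem A

Number the components $S_1,\dots,S_g$ from northeast to southwest. Define the $i$-th *gap* by
$$y_i=\#\{\text{columns strictly between }S_i,S_{i+1}\}+r\,\#\{\text{rows strictly between }S_i,S_{i+1}\}.$$

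**Lemma 3.** For a fixed reduced pair, $L^\lambda_\mu$ is the value at $(y_1,\dots,y_{g-1})$ of a fixed rational function over $\mathbb Q(r)$, regular on $(\mathbb N+r\mathbb N)^{g-1}$. Moreover,
$$L^{\lambda'}_{\mu'}(r)=r^{2|J|}L^\lambda_\mu(1/r).\tag{6}$$

*Proof.* The proof of [NS, Theorem 1] gives
$$|S|!\,L^\lambda_\mu=\prod_{s\in J}c_\mu(s)c'_\mu(s)\sum_{\mu=\kappa_0\subset\dots\subset\kappa_{|S|}=\lambda}\ \prod_{s\in S\cup J}\prod_ih_i(s).$$
The sum is over saturated chains. For $s\in\kappa_{i-1}$ in the column of the box $\kappa_i/\kappa_{i-1}$, the factor $h_i(s)$ is $c_{\kappa_i}(s)/c_{\kappa_{i-1}}(s)$. For $s\in\kappa_{i-1}$ in its row, it is $c'_{\kappa_i}(s)/c'_{\kappa_{i-1}}(s)$. Otherwise it is $1$.

If the row of $s$ meets $S_i$ and its column meets $S_j$, then each hook of $s$ equals its reduced value plus $y_i+\dots+y_{j-1}$. This proves the first claim. Transposition turns $c(s;r)$ into $r\,c'(s;1/r)$ and vice versa, which gives (6). ∎

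The set of plays depends only on the reduced pair, and their weights are polynomials in the gaps. By Lemma 3 it suffices to prove Theorem A on a Zariski dense set of gaps. We may therefore assume that $(\lambda,\mu)$ is the reduced pair with $y_i\ge1$ inactive columns inserted in the $i$-th gap, for each $i$. Then $C=N=\emptyset$.

In a full play, all tokens are movers on entering a gap, as in a play. Inside a gap every site is occupied, so nothing moves. The columns of the $i$-th gap thus contribute $c'_\lambda(s)c_\mu(s)$ for each of their boxes $s$, with one exception. In the last column of the gap, the $e_i$ initial rows of $S_i$ are not movers. Their factors $c_\mu(s)=r,2r,\dots,e_ir$ are missing.

Hence the inactive columns contribute $\Pi_R/\prod_{i<g}r^{e_i}e_i!$ in total. By the symmetry in Proposition 2, the ordering condition on starting placements divides the sum by $\prod_{i<g}e_i!$. Also $n_1=\rho+\sum_{i<g}e_i$. Therefore
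$$B^\lambda_\mu=\Pi_R\,r^\rho\sum_{\text{plays}}\mathrm{weight},$$
and (1) gives the formula.

Every box of $J$ accounts for one drop factor. It also accounts for one jump factor, unless it is the last box of $J$ in a non-initial row. There are $\rho$ such boxes, so each term has $2|J|$ factors. ∎

## 4. A cone preserved by the recursion

Let $\mathcal P=\mathbb N[r,x,y]$, and write $(h)_i=h(h+r)\cdots(h+(i-1)r)$. We now forget the labels of the tokens and encode an occupied set $I\subset[m]$ by $\xi_I=\prod_{i\in I}\xi_i$. We use the following notation.

- $U^{(i)}\xi_I$ is the sum of $\xi_{I'}$ over all $I'$ obtained by adding $i$ sites to $I$.
- $\partial^{(i)}\xi_I$ is the corresponding sum for removing $i$ sites.
- $\pi$ discards a final segment of the sites by setting their variables to $0$.
- $\varepsilon$ sets all $\xi_i=1$.
- $\mathbf 1_n=\sum_{|I|=n}\xi_I$.
- $Q_\ell$ is the drop phase, with weight $\ell_j$ for doing nothing at site $j$.

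A *cup* is a factor $\xi_j-\xi_l$ with $j<l$. Let $\mathcal C$ be the set of $\mathcal P$-linear combinations of products of cups and variables in which no index is repeated. We call these products *generators*.

**Lemma 4.** The maps $U^{(i)}$, $\partial^{(i)}$ and $\pi$ preserve $\mathcal C$, and $\varepsilon(\mathcal C)\subset\mathcal P$.

*Proof.* The maps $U^{(i)}$ and $\partial^{(i)}$ obey the divided-power Leibniz rule on disjoint sets of sites. For $i>0$ they annihilate a cup on its own two sites. So they act only on the sites outside the cups, with nonnegative coefficients. The map $\pi$ sends $\xi_j-\xi_l$ to itself, to $\xi_j$, or to $0$. The map $\varepsilon$ sends each generator to $0$ or $1$. ∎

We next compute $Q_\ell$. For $|I|=|I'|$, put $d_j=|I\cap[j-1]|-|I'\cap[j-1]|$. The coefficient of $\xi_{I'}$ in $Q_\ell\xi_I$ is the product over all $j$ of the weights
$$\begin{array}{c|cccc}(1_{j\in I},\,1_{j\in I'})&(1,1)&(1,0)&(0,1)&(0,0)\\\hline \text{weight}&\ell_j-rd_j&-r&d_j&1\end{array}\tag{7}$$
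Indeed, the sites of $I\setminus I'$ must be matched to later sites of $I'\setminus I$, and there are $\prod_{l\in I'\setminus I}d_l$ such matchings. A site $j\in I\cap I'$ either does nothing or exchanges with one of the $d_j$ later sites of $H$ that have already been filled.

**Lemma 5.** If $\ell_m$ and all $\ell_j-\ell_{j+1}-r$ lie in $\mathcal P$, then $Q_\ell$ preserves $\mathcal C$.

*Proof.* We first show that every generator is a sum of generators of two kinds: final monomials $\xi_{m-n+1}\cdots\xi_m$, and generators containing an adjacent cup $\xi_j-\xi_{j+1}$.

For a monomial, apply $\xi_j=(\xi_j-\xi_{j+1})+\xi_{j+1}$ repeatedly, with $j$ occupied and $j+1$ vacant. For any other generator, take a shortest cup. If it is not adjacent, a site inside it is unused, carries a variable, or belongs to a crossing cup. For $a<b<c<d$ we have
$$\begin{aligned}
\xi_a-\xi_c&=(\xi_a-\xi_b)+(\xi_b-\xi_c),\\
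\xi_b(\xi_a-\xi_c)&=\xi_c(\xi_a-\xi_b)+\xi_a(\xi_b-\xi_c),\\
(\xi_a-\xi_c)(\xi_b-\xi_d)&=(\xi_a-\xi_b)(\xi_c-\xi_d)+(\xi_a-\xi_d)(\xi_b-\xi_c).
\end{aligned}$$
In each case both resulting terms have a shorter cup, so the process terminates.

A final monomial is an eigenvector of $Q_\ell$, with eigenvalue $\ell_{m-n+1}\cdots\ell_m\in\mathcal P$.

For an adjacent cup, apply (7) at sites $j,j+1$, with $d=d_j$. The inputs $\xi_j$ and $\xi_{j+1}$ give, respectively,
$$(\ell_j-rd)(\xi_j+d\,\xi_j\xi_{j+1})-r-r(d+1)\xi_{j+1}$$
and
$$(\ell_{j+1}-rd)\xi_{j+1}-r-rd\,\xi_j+d(\ell_{j+1}+r-rd)\xi_j\xi_{j+1}.$$
Their difference is
$$(\ell_{j+1}+r)(\xi_j-\xi_{j+1})+(\ell_j-\ell_{j+1}-r)\,\xi_j(1+d\,\xi_{j+1}).$$
Here $1+d\,\xi_{j+1}$ is the output of (7) at a vacant site $j+1$. Therefore, if $f$ does not involve $\xi_j$ or $\xi_{j+1}$,
$$Q_\ell\bigl((\xi_j-\xi_{j+1})f\bigr)=(\ell_{j+1}+r)(\xi_j-\xi_{j+1})\,Q''f+(\ell_j-\ell_{j+1}-r)\,\xi_j\,Q'f.$$
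In this identity $Q'$ is the drop operator with site $j$ deleted, and $Q''$ is the one with sites $j,j+1$ deleted. The hypothesis on $\ell$ survives deletion of sites, so induction on $m$ finishes the proof. ∎

For $|I|=n$, let $F^h_I$ be $F_{(h^n)}[w]$ for any placement $w$ with image $I$. Put
$$A_h=\sum_{i=0}^nr^i\,i!\,(h)_{n-i}\,U^{(i)}\partial^{(i)}.$$
By Lemma 4, $A_h$ preserves $\mathcal C$ whenever $h\in\mathcal P$.

**Lemma 6.** For an integer $h\ge1$, the linear map $\xi_{I'}\mapsto z_{I'}F^{h-1}_{I'}$ sends $A_h\xi_I$ to $F^h_I$.

*Proof.* Put $u(I')=z_{I'}F^{h-1}_{I'}$, regarded as a function of placements. Let $\Sigma_k$ sum a function over all positions of token $k$ not occupied by other tokens. Put $h_k=h+r(n-k)$ and $T_k=h_k+r\Sigma_k$. By (F3b), $F^h=T_n\cdots T_1u$.

For $X\subset[n]$, define $u_X(w)=|X|!\sum_{I'\supset w([n]\setminus X)}u(I')$. We claim that
$$T_k\cdots T_1u=\sum_{X\subset[k]}r^{|X|}(h_k)_{k-|X|}\,u_X.$$
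For $X\subset[k]$, removing the positions occupied by the tokens in $X$ gives
$$\Sigma_{k+1}u_X=u_{X\cup\{k+1\}}-\sum_{i\in X}u_{(X\setminus i)\cup\{k+1\}}.$$
The claim follows by induction on $k$, using
$$(h_k)_s-rs\,(h_k)_{s-1}=h_{k+1}(h_k)_{s-1}=(h_{k+1})_s.$$
The case $k=n$ is the lemma. ∎

Now let $\mu=(a^n,1^q)$, where $q=0$ if $a=1$. Taking $\eta=\mu$ in (5) gives
$$c_\mu P_\mu=r^{n+q}n!\,q!\sum_{|I|=n+q}z_I\sum_{I'\subset I,\ |I'|=n}F^{a-1}_{I'}.$$
Alternating Lemma 1(ii) and Lemma 6, as in Proposition 2, yields
$$B^\lambda_\mu=r^{n+q}n!\,q!\;\varepsilon\,(Q_a\pi A_1)(Q_{a-1}\pi A_2)\cdots(Q_2\pi A_{a-1})\,\partial^{(q)}Q_1\mathbf 1_{n+q}.\tag{8}$$
Here $Q_t$ acts on the sites $[\lambda'_t]$ with $\ell_j=c'_\lambda(j,t)$, and the $\pi$ applied just before it restricts to those sites.

For these parameters $\ell_j-\ell_{j+1}-r=\lambda_j-\lambda_{j+1}\ge0$. So Lemmas 4 and 5 already give $B^\lambda_\mu\in\mathbb N[r]$. It remains to treat leaves with arbitrary gaps.

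## 5. Proof of Theorem B

### Two more lemmas

For $\ell=(\ell_1,\dots,\ell_m)$ define
$$W_h(\ell)=\sum_{H\subset[m],\ |H|=h}\ \prod_{j\notin H}\bigl(\ell_j-r|H\cap[j]|\bigr)\xi_j.$$

**Lemma 7.** (i) $Q_\ell\mathbf 1_{m-h}=W_h(\ell)$.

(ii) If $\ell_j=\beta+r(m-j)$ for all $j$, then $\varepsilon W_h(\ell)=\binom mh(\beta)_{m-h}$.

*Proof.* (i) Fix $I'=[m]\setminus H$ and put $g_j=|H\cap[j]|$. Sum the product of the first $j$ weights (7) over all choices of $I\cap[j]$ with $d_{j+1}=d$. The result is
$$(-r)^d\binom{g_j}{d}\prod_{i\le j,\ i\notin H}(\ell_i-rg_i).$$
This follows by induction on $j$. For $j\in H$ use Pascal's rule, and for $j\notin H$ use $(d+1)\binom g{d+1}=(g-d)\binom gd$. Now take $j=m$ and $d=0$.

(ii) The cases $h=0$ and $h=m$ are immediate. Otherwise split according to whether $1\in H$. By induction the sum is
$$\bigl(\beta+r(m-1)\bigr)\binom{m-1}{h}(\beta)_{m-1-h}+\binom{m-1}{h-1}(\beta-r)_{m-h}=\binom mh(\beta)_{m-h}.\qquad∎$$

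For integers $e,s\ge0$ and $\beta\in\mathcal P$, put
$$\omega_{e,s,\beta}(h)=\bigl(\beta+(h+1)r\bigr)_{s-h}\prod_{i=1}^hr(e-i+1)(1-ir),$$
$$Z_{e,s,\beta}=\sum_{h=0}^s\omega_{e,s,\beta}(h)\,\partial^{(s-h)}W_h(\ell_1,\dots,\ell_p).$$

**Lemma 8.** If every $\ell_j-er$ lies in $\mathcal P$, then every coefficient of $Z_{e,s,\beta}$ lies in $\mathcal P$.

*Proof.* We use induction on $p$. For $p=0$ we have $Z_{e,s,\beta}=\delta_{s0}$. For $p>0$, let primes denote the same objects on $p-1$ sites. Then
$$W_h=(\ell_p-hr)\xi_pW'_h+W'_{h-1},\qquad \partial^{(i)}(\xi_pf)=\xi_p\partial^{(i)}f+\partial^{(i-1)}f.$$
Write $\ell_p-hr=\gamma+r(e-h)$, where $\gamma=\ell_p-er\in\mathcal P$. The definition of $\omega$ gives
$$(e-h)\,\omega_{e,s,\beta}(h)=e\,\omega_{e-1,s,\beta}(h),$$
and, for $h<s$,
$$\begin{aligned}
\omega_{e,s,\beta}(h)&=(\beta+sr)\,\omega_{e,s-1,\beta}(h),\\
\omega_{e,s,\beta}(h+1)+r(e-h)\,\omega_{e,s,\beta}(h)&=er(\beta+1)\,\omega_{e-1,s-1,\beta+r}(h).
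\end{aligned}$$
Substituting, and omitting terms with a negative index, we get
$$Z_{e,s,\beta}=\xi_p\bigl(\gamma Z'_{e,s,\beta}+erZ'_{e-1,s,\beta}\bigr)+\gamma(\beta+sr)Z'_{e,s-1,\beta}+er(\beta+1)Z'_{e-1,s-1,\beta+r}.$$
The induction hypothesis applies to all four terms. ∎

### The proof

If $\nu$ is empty, then $L^\lambda_\mu=1$ by Theorem A. Otherwise, by (6) and the degree bound in Theorem A, we may transpose if necessary. So assume $\nu=(a^n,1^q)$, with $q=0$ if $a=1$.

In a reduced pair, consecutive components meet at a removable corner of $\nu$. So there are at most two gaps:

- a gap $y$ at the corner $(n,a)$, present when $\hat\lambda'_{a+1}=n$;
- a gap $x$ at the corner $(n+q,1)$, present when $q>0$ and $\hat\lambda'_2=n+q$.

Set the variable of an absent gap to $0$. By Lemma 3 it suffices to show that one fixed element of $\mathcal P$ gives the leaf on a Zariski dense set of gaps. We realize the first gap, if present, by $y\ge1$ inactive columns. We realize the second, if present, by $v$ inactive rows, so that $x=vr$. Then $\mu=((a+y)^n,1^{q+v})$ and $N=\emptyset$, and (8) applies.

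**The gap $y$.** As in Section 3, the inactive columns contribute the scalar $\Pi_R/(r^nn!)$ to (8). Put $\theta=\varepsilon\pi A_y$ if this gap is present, with $\pi$ restricting to $[n]$. Put $\theta=r^nn!\,\varepsilon$ otherwise. In both cases $\theta(\mathcal C)\subset\mathcal P$.

If $a=1$, then $L^\lambda_\mu=\theta\,Q_1\mathbf 1_n$. If $a\ge2$, then
$$L^\lambda_\mu=\theta\,(Q_a\pi A_{y+1})\cdots(Q_3\pi A_{y+a-2})\,Q_2\,\Omega,$$
where
$$\Omega=\frac{r^{q+v}(q+v)!}{\Pi_C}\;\pi A_{y+a-1}\,\partial^{(q+v)}Q_1\mathbf 1_{n+q+v}.$$
The inserted columns add $y$ to $\ell_1,\dots,\ell_n$ in each $Q_t$, so Lemma 5 still applies with $y$ an indeterminate. If the gap $x$ is absent, then $v=0$ and $\Pi_C=1$, and Lemmas 4 and 5 finish the proof.

**The gap $x$.** It remains to show that $\Omega$, as a function of $x=vr$ and $y$, lies in $\mathcal C$. Put $p=n+q$, and let $e$ be the number of skew boxes in the first column. The set $C$ consists of the $v$ inserted boxes, so
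$$\Pi_C=r^v\,\frac{(v+e)!}{e!}\,(1)_v.$$
The first $p$ parameters of $Q_1$ are
$$\ell_j=\lambda_j+r(p-j)+x+er.\tag{9}$$
The remaining $v+e$ parameters are $1+r(v+e-i)$, for $1\le i\le v+e$.

By Lemma 7(i), $Q_1\mathbf 1_{p+v}=W_e$. Consider its terms with $h$ vacancies among the first $p$ sites. They have $v+h$ occupied sites beyond $p$, and all of these must be removed for the term to survive $\pi$. By Lemma 7(ii), the sites beyond $p$ contribute
$$\binom{v+e}{e-h}(1-hr)_{v+h}=\binom{v+e}{e-h}(1)_v\prod_{i=1}^h(1-ir).$$
Consequently, for every $s\ge0$,
$$\pi\,\partial^{(v+s)}W_e=(1)_v\sum_{h=0}^s\binom{v+e}{e-h}\prod_{i=1}^h(1-ir)\;\partial^{(s-h)}W_h(\ell_1,\dots,\ell_p).$$
Since $r^{s-h}(v+s)!/(v+h)!=\bigl(x+(h+1)r\bigr)_{s-h}$, this says
$$\frac{r^{v+s}(v+s)!}{\Pi_C}\,\pi\,\partial^{(v+s)}W_e=Z_{e,s,x}.$$

Now expand $A_{y+a-1}$ in the definition of $\Omega$. Using $\pi U^{(i)}=U^{(i)}\pi$ and
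$$i!\,(q+v)!\,\partial^{(i)}\partial^{(q+v)}=(q+v+i)!\,\partial^{(q+v+i)},$$
we obtain
$$\Omega=\sum_{i=0}^n(y+a-1)_{n-i}\,U^{(i)}Z_{e,\,q+i,\,x}.$$
By (9), Lemma 8 applies. Hence $\Omega\in\mathcal C$, which proves Theorem B. ∎
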